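\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exceptions to the $P(t)$-adic Littlewood conjecture]{Diagonal actions in positive characteristic and exceptions to the $P(t)$-adic Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the field of Laurent series in $t^{-1}$ over a finite field $F$, and let $P\in F[t]$ be non-constant. Suppose a probability measure on $F[t]\backslash K$ is invariant and ergodic under multiplication by $P$ and has positive entropy. We prove that almost every series has unbounded partial quotients. The proof averages the measure along the diagonal flow on $PGL_2(F[t])\backslash PGL_2(K)$ and analyses the compactly supported ergodic components of the limit. As an application, the exceptions to the $P(t)$-adic Littlewood conjecture have Hausdorff dimension zero, for every finite field and every irreducible $P$.
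\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite field with $q$ elements and characteristic $p$, and let $K=F((t^{-1}))$ with $|t|=q$. Write $\langle\alpha\rangle$ for the fractional part of $\alpha\in K$, and identify $\mathbb T=F[t]\backslash K$ with $\{|\alpha|<1\}$. For an irreducible polynomial $P$ put $|N|_P=|P|^{-k}$, where $P^k$ exactly divides $N$. The $P(t)$-adic Littlewood conjecture, which goes back to de Mathan and Teuli\'e \cite{dMT}, asserts that every $\alpha\in K$ satisfies
\begin{equation}\label{eq:LC}
\inf_{0\ne N\in F[t]}|N|\,|N|_P\,|\langle N\alpha\rangle|=0 .
\end{equation}
Adiceam, Nesharim and Lunnon \cite{ANL} found a counterexample in characteristic $3$, and counterexamples are now known in every odd characteristic \cite{GR,AB,LS}. So the problem is to determine how large the exceptional set is. It has Haar measure zero. On the other hand, Robertson \cite{R} showed for $P=t$ that its dimension becomes full when a factor $\log^2|N|$ is inserted in (\ref{eq:LC}).

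For the real $p$-adic Littlewood conjecture, Einsiedler and Kleinbock \cite{EK} proved that the exceptions have dimension zero. They use Lindenstrauss's measure classification on products of rank one groups \cite{L}. The work of Einsiedler, Lindenstrauss and Mohammadi \cite{ELM} in positive characteristic gives no classification for such products, and we know of no pair $(F,P)$ for which the analogue of \cite{EK} has been proved. We prove it for all of them.

\begin{theorem}\label{thm:LC}
For every finite field $F$ and every irreducible $P\in F[t]$, the set of $\alpha\in K$ for which (\ref{eq:LC}) fails is contained in a countable union of compact sets of box dimension zero. In particular, it has Hausdorff dimension zero.
\end{theorem}

A series $\alpha$ is \emph{badly approximable} if $\inf_{N\neq0}|N||\langle N\alpha\rangle|>0$, that is, if it is irrational and its partial quotients have bounded degree. Theorem \ref{thm:LC} follows from the next result, whose real counterpart is due to Einsiedler, Fishman and Shapira \cite{EFS}.

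\begin{theorem}\label{thm:BA}
Let $P\in F[t]$ be non-constant. Let $\mu$ be a probability measure on $\mathbb T$ which is invariant and ergodic under $\alpha\mapsto\langle P\alpha\rangle$ and has positive entropy. Then the badly approximable series have $\mu$ measure zero.
\end{theorem}

The method comes from Shi \cite{Shi}, who builds on Johnson and Rudolph \cite{JR}. He places an invariant measure on an unstable horocycle and averages it along the diagonal flow. By comparing conditional measures of finite partitions before and after the limit, he shows that almost every ergodic component of the limit has positive entropy, even if some mass escapes. A classification theorem then identifies the components. Section \ref{sec:entropy} proves such a statement for the entropy \emph{relative to the digits of $\alpha$}. Section \ref{sec:rigid} uses this stronger information to prove the classification that we need.

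\begin{remark}
In positive characteristic the classification cannot end with Haar measure, because $K$ has proper closed subfields $E$, and $PGL_2(E)$ can have compact orbits. For example, if $q=p^2$, such an orbit comes from a quaternion division algebra over $\mathbb F_p(t)$ which splits at infinity and over $F(t)$. Section \ref{sec:avoid} shows that the limit measure gives these orbits no mass.
\end{remark}

Several other ideas are borrowed. Lemma \ref{lem:sep} is a separation of Hecke neighbours in the spirit of Bourgain and Lindenstrauss \cite{BL}. Lemma \ref{lem:shear} combines the shearing of \cite{L} with the resampling of Benoist and Quint \cite{BQ}, which was applied to self-similar measures in \cite{SW,KLW}. Obtaining invariance from an equality of entropies follows Margulis and Tomanov \cite{MT}. Lemma \ref{lem:orbits} adapts Ratner's argument as presented in \cite{E}. No measure classification theorem is assumed.

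\section{Preliminaries: notation and leaf-wise measures}\label{sec:prelim}

Let $P$ have degree $d\ge1$ and put $\tau=|P|=q^d$. Let $\cO$ be the valuation ring of $K$ and write $|s|=q^{-v(s)}$. Balls are closed. Put $G=PGL_2(K)$, $\Gamma=PGL_2(F[t])$, $Y=\Gamma\backslash G$ and
\[
u(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
\bar u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
a=\begin{pmatrix}P&0\\0&1\end{pmatrix}.
\]
Then $u(s)a=au(Ps)$ and $\bar u(s)a=a\bar u(s/P)$. For $j\ge1$ and $i+l\ge j$, let $B(i,j,l)$ be the compact open subgroup of elements represented by
\[
\begin{pmatrix}1&b\\c&1+e\end{pmatrix},\qquad v(b)\ge i,\quad v(e)\ge j,\quad v(c)\ge l .
\]
We always use this representative for such elements. We have $a^{-1}B(i,j,l)a=B(i+d,j,l-d)$, and $G_j=B(j,j,j)$ is normal in $G_0=PGL_2(\cO)$. For any matrix $g$,
\begin{equation}\label{eq:conj}
u(-s)gu(s)=\begin{pmatrix}g_{11}+g_{12}s&g_{12}\\Q_g(s)&g_{22}-g_{12}s\end{pmatrix},
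\end{equation}
where $Q_g(s)=g_{21}+(g_{22}-g_{11})s-g_{12}s^2$. Let $\|Q\|$ denote the largest absolute value of a coefficient of a polynomial $Q$.

\begin{lemma}\label{lem:two}
If $Q\ne0$ has degree at most $2$, then $\{s\in\cO:|Q(s)|\le\delta\|Q\|\}$ is covered by two balls of radius $\delta^{1/2}$.
\end{lemma}
\begin{proof}
Otherwise the set contains three points at mutual distances greater than $\delta^{1/2}$. Lagrange interpolation then gives $\|Q\|<\|Q\|$.
\end{proof}

Let $\mathcal D$ be the set of polynomials of degree less than $d$, and let $S$ be the shift on $Z=\mathcal D^{\mathbb Z}$. Put
\[
\alpha(z)=\sum_{i\ge1}z_iP^{-i},\qquad \alpha_n(z)=\sum_{i=1}^nz_iP^{-i}.
\]
Two elements of $\mathbb T$ share their first $n$ digits exactly when their distance is less than $\tau^{-n}$. We regard the measure $\mu$ of Theorem \ref{thm:BA} as an ergodic measure on $Z$ with entropy $h>0$, and write $\mu_z$ for its conditional measure given $z_{\le0}$. The ergodic theorem, applied to the information functions, gives almost surely
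\begin{equation}\label{eq:SMB}
\mu(z_1\dots z_L\mid z_{\le0})=e^{-hL+o(L)},\qquad
\mu(z_1\dots z_L\mid z_{>L})=e^{-hL+o(L)}.
\end{equation}
In particular, $\alpha$ has no atoms under $\mu_z$.

Define $T(z,x)=(Sz,xa)$ on $Z\times Y$, and associate to $\omega=(z,x)$ the point $y=xu(-\alpha(z))$. A finite measure on $Z\times Y$ whose first marginal is absolutely continuous with respect to $\mu$ is \emph{adapted} if the conditional law of $z$ given $(z_{\le0},y)$ is $\mu_z$.

Let $\Omega\subset Y$ be compact and $G_0$-invariant. Choose a multiple $m>d$ of $d$ such that $G_{m-d}$ acts freely on $\Omega$, and put $B_L=B(m,m,m+dL)$. Let $\lambda$ be a $T$-invariant probability measure on $Z\times\Omega$. The groups $u(K)$ and $\bar u(K)$ act freely at almost every point, since a power of $a$ conjugates any of their elements into $G_m$.

Let $\Phi$ be a factor map of this invertible system which determines $z$, and let $\lambda_\Phi$ be the conditional law of $x$ given $\Phi$. We use the leaf-wise measures $\sigma^+_\Phi(\omega)$ of $\lambda_\Phi$ along $u(K)$; see \cite{L,EL}. Here they are obtained by pasting the conditional measures on orbits of the compact groups $u(P^j\cO)$. They are Radon measures on $K$, give mass $1$ to $\cO$, and have the following properties on a conull set.
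\begin{itemize}
\item The conditional measure on $xu(P^j\cO)$ is the image of the normalized restriction of $\sigma_\Phi^+(\omega)$ to $P^j\cO$, and $0\in\supp\sigma^+_\Phi(\omega)$.
\item $\sigma_\Phi^+(T\omega)$ is proportional to the image of $\sigma_\Phi^+(\omega)$ under $s\mapsto Ps$.
\item (Shift property.) If $(z,x)$ and $(z,xu(s))$ are in the conull set and have the same $\Phi$, their leaf-wise measures are proportional after a translation by $s$.
\end{itemize}
The measures $\sigma^-_\Phi$ along $\bar u(K)$ are defined in the same way, with dilation by $P^{-1}$.

By freeness, the cosets of $B_L$ form the join of $L+1$ consecutive $T$-translates of the partition into cosets of $G_m$. So
\[
h_\lambda(\Phi)=\lim_{L\to\infty}\frac1LH_\lambda(xB_L\mid\Phi)
\]
is the entropy of that partition relative to $\Phi$. For a measure $\sigma$ on $K$ with $\sigma(\cO)=1$, let $H(\sigma)$ be the entropy of the partition of $\cO$ into cosets of $P^{-1}\cO$.

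\begin{lemma}\label{lem:ent}
$\int H(\sigma^+_\Phi)\,\mathrm d\lambda=h_\lambda(\Phi)=\int H(\sigma^-_\Phi)\,\mathrm d\lambda$.
\end{lemma}
\begin{proof}
Put $\mathsf H(i,j,l)=H_\lambda(xB(i,j,l)\mid\Phi)$. Invariance gives $\mathsf H(i+d,j,l)=\mathsf H(i,j,l+d)$. Fix $j\ge m$ and let $i\to\infty$ through multiples of $d$. Replacing $j$ by $m$ changes $\mathsf H$ by at most $(j-m)\log q$, so $\mathsf H(i,j,m)=h_\lambda(\Phi)i/d+o(i)$. The increments are
\[
\mathsf H(i+d,j,m)-\mathsf H(i,j,m)=H_\lambda\big(xB_1\mid xB(i,j,m),\Phi\big).
\]
They decrease in $i$, so they tend to $h_\lambda(\Phi)$. Now let $j\to\infty$. By the martingale theorem, $h_\lambda(\Phi)$ is the entropy of $xB_1$ given $\Phi$ and the orbit $xu(t^{-m}\cO)$. By $T$-invariance this equals $\int H(\sigma_\Phi^+)\,\mathrm d\lambda$. Exchanging the roles of $i$ and $l$ proves the other equality.
\end{proof}

We also use a consequence of Lusin's theorem. Suppose random tuples in a compact metric space converge in law, and certain coordinates always have law $\lambda$. Then the convergence persists after adjoining Borel functions of these individual coordinates, with values in separable metric spaces. Hence closed relations between such functions pass to the limit. So do formulas expressing conditional laws in terms of them.

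\section{Entropy of the limit measure}\label{sec:entropy}

Put $x_n(z)=\Gamma u(\alpha(z))a^n$ and $y_n(z)=\Gamma u(\alpha_n(z))a^n$, so that $x_n=y_nu(\alpha(S^nz))$. The lattice $F[t]^2u(\alpha)a^n$ has covolume $\tau^n$ and consists of the vectors $(P^n(M+N\alpha),N)$. If $\alpha$ is badly approximable, its non-zero vectors have norm at least a constant times $\tau^{n/2}$. By Mahler's criterion, $(x_n)_{n\ge0}$ is then bounded.

Suppose that Theorem \ref{thm:BA} fails. Then we can choose $\Omega$ so that
\[
A=\{z:x_n(z)\in\Omega\text{ for all }n\ge0\}
\]
has positive measure. Along a common subsequence, let $\nu$ and $\nu_A$ be weak$^*$ limits of
\[
\frac1N\sum_{n<N}\int_Z\delta_{(S^nz,x_n(z))}\,\mathrm d\mu(z)
\quad\text{and}\quad
\frac1N\sum_{n<N}\int_A\delta_{(S^nz,x_n(z))}\,\mathrm d\mu(z).
\]
Both are $T$-invariant and $\nu_A\le\nu$. The measure $\nu_A$ has mass $\mu(A)>0$ and is carried by $Z\times\Omega$.

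\begin{theorem}\label{thm:entropy}
Almost every ergodic component $\lambda$ of $\nu_A$ has first marginal $\mu$, is adapted, and satisfies $h_\lambda(z)>0$.
\end{theorem}

The entropy will come from the first few digits of $z$. Call $z'$ an \emph{$\ell$-variant} of $z$ if $z'\ne z$ and the two differ only in the places $1,\dots,\ell$.

\begin{lemma}\label{lem:sep}
There is $c_0>0$, depending only on $\Omega$, with the following property. Let $n\ge\ell$, let $z'$ be an $\ell$-variant of $z$, and suppose $y_n(z)\in\Omega$ and $y_n(z')=y_n(z)g$ with $g\in G_m$. Then $\|Q_g\|\ge c_0\tau^{-\ell}$.
\end{lemma}
\begin{proof}
The difference $\delta=\alpha_n(z')-\alpha_n(z)$ lies in $P^{-\ell}F[t]$ but not in $F[t]$, so $u(\delta)\notin\Gamma$. Choose $\gamma_0\in\Gamma$ such that $g_1=\gamma_0u(\alpha_n(z))a^n$ lies in a compact set depending only on $\Omega$. For some $\gamma\in\Gamma$,
\[
g_1gg_1^{-1}=\gamma\gamma_0u(\delta)\gamma_0^{-1}.
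\]
The right side is represented by a non-scalar matrix $M$ with entries in $P^{-\ell}F[t]$ and determinant in $F^\times$. The left side is represented by $I+X$ with $\|X\|\ll\|Q_g\|$.

Suppose $\|X\|<\tau^{-\ell}$. Comparing determinants shows that $M$ is a unit multiple of $I+X$. So $M_{12}$, $M_{21}$ and $M_{11}-M_{22}$ have absolute value less than $\tau^{-\ell}$, and therefore vanish. This contradicts the fact that $M$ is not scalar.
\end{proof}

\begin{lemma}\label{lem:cover}
Put $\ell=\lfloor hL/(10\log\tau)\rfloor$. Let $z\mapsto\mathcal H(z)$ be a measurable choice of at most $e^{h\ell/4}$ cosets of $B_L$ in $\Omega$. Then
\[
\nu_A\{(z,x):xB_L\in\mathcal H(z)\}\longrightarrow0\qquad(L\to\infty),
\]
uniformly in $\mathcal H$.
\end{lemma}
\begin{proof}
Note that $\ell\le L/10$, since $h\le\log\tau$. Let $n\ge\ell$ and $z\in A$, and suppose that an $\ell$-variant $z'$ satisfies $x_n(z')\in x_n(z)B_L$. Put $s=\alpha(S^nz)=\alpha(S^nz')$. Then $y_n(z')=y_n(z)g$ with $g\in G_m$ and $u(-s)gu(s)\in B_L$. By (\ref{eq:conj}), $|Q_g(s)|\le\tau^{-L}$.

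By freeness, $g$ is determined by $z_1,\dots,z_n$ and $z'_1,\dots,z'_\ell$. For large $L$, Lemmas \ref{lem:two} and \ref{lem:sep} place $s$ in one of two balls of radius less than $\tau^{-L/3}$. Now vary $z'$. The $\lfloor L/3\rfloor$ digits following $z_n$ must form one of at most $2\tau^\ell\le2e^{hL/10}$ words, and this list depends only on $z_1,\dots,z_n$. By (\ref{eq:SMB}) and stationarity, this event has probability at most $o(1)+2e^{hL/10}e^{-hL/4}$, uniformly in $n$.

Call $z\in A$ \emph{good} for $n$ if no such variant exists and $\mu(z_1\dots z_\ell\mid z_{>\ell})\le e^{-h\ell/2}$. The other points of $A$ have measure $o(1)$, uniformly in $n\ge\ell$.

Suppose first that $\mathcal H$ depends on finitely many digits. For large $n$, the set $\mathcal H(S^nz)$ is then a function of $z_{>\ell}$. Given $z_{>\ell}$, different good choices of $z_1\dots z_\ell$ give different cosets $x_nB_L$. Thus the good $z$ with $x_n(z)B_L\in\mathcal H(S^nz)$ have measure at most $e^{h\ell/4}e^{-h\ell/2}$. The set in the lemma is compact and open, so the bound passes to $\nu_A$. A general $\mathcal H$ is handled by approximation, because the first marginal of $\nu_A$ is at most $\mu$.
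\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
The statement on marginals follows from the ergodicity of $\mu$.

The point $y_n(z)$ is a function of the digits of $S^nz$ with non-positive index. So the law of $(S^nz,x_n(z))$ is adapted. Adaptedness is the family of identities
\[
\int f(z)\varphi(y)=\int\mu_z(f)\,\varphi(y),\qquad f\in C(Z),\quad \varphi\in C_c(Y).
\]
These pass to the limit since all first marginals are at most $\mu$. Hence $\nu$ is adapted.

Let $\mathcal Q$ be the $\sigma$-algebra generated by $(z_{\le0},y)$. Then $T^{-n}\mathcal Q$ is generated by $(z_{\le n},y)$, and increases to the Borel $\sigma$-algebra. An invariant set can therefore be approximated by sets in $T^{-n}\mathcal Q$, and hence by sets in $\mathcal Q$. So it lies in $\mathcal Q$ modulo $\nu$. Passing to ergodic components thus leaves the conditional laws given $\mathcal Q$ unchanged, and almost all components of $\nu$ are adapted. The same holds for $\nu_A$, which has an invariant density with respect to $\nu$.

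Finally, suppose that the components with $h_\lambda(z)=0$ have positive weight, and let $\lambda'$ be their normalized integral. The integral formula for entropy gives $H_{\lambda'}(xB_L\mid z)=o(L)$. Let $\mathcal H(z)$ consist of the cosets of $\lambda'_z$ measure at least $e^{-h\ell/4}$. By Markov's inequality, $xB_L\in\mathcal H(z)$ with $\lambda'$ probability tending to $1$. As $\lambda'$ is bounded by a multiple of $\nu_A$, this contradicts Lemma \ref{lem:cover}.
\end{proof}

\section{Rigidity of the ergodic components}\label{sec:rigid}

Let $G$ act on $\mathbb P^1(K)=K\cup\{\infty\}$ by identifying $s$ with the column $(1,s)^{\mathsf T}$. Thus $u(r)s=s+r$ and $as=s/P$.

Let $E$ be an infinite closed subfield of $K$. It is a local field and $[K:E]<\infty$. An \emph{$E$-circle} is a set $C=g_0\mathbb P^1(E)$ with $g_0\in G$. The circle determines $E$ through its cross-ratios. The circles through $\infty$ are the affine $E$-lines $s+cE$ with $\infty$ added. We call $C$ \emph{closed} if $\Gamma g_0PGL_2(E)$ is compact, and put
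\[
X_C=\{\Gamma g:g0\in C,\ g\infty\in C\}.
\]
If $C$ is closed and $\gamma\in\Gamma$, then $\gamma C$ is closed and $X_{\gamma C}=X_C$.

\begin{theorem}\label{thm:rigid}
Let $\lambda$ be an adapted, $T$-invariant and ergodic probability measure on $Z\times\Omega$ with first marginal $\mu$ and $h_\lambda(z)>0$. Then there is an infinite closed subfield $E$ such that:
\begin{enumerate}
\item[(a)] for $\lambda$ almost every $(z,x)$, we have $x\in X_C$ for some closed $E$-circle $C$;
\item[(b)] for $\mu$ almost every $z$, the law of $\alpha$ under $\mu_z$ is carried by one affine $E$-line.
\end{enumerate}
\end{theorem}

We begin with the geometry of closed circles.

\begin{lemma}\label{lem:circles}
There are only countably many closed circles, over all fields $E$. If $C$ is closed, then $X_C$ is compact and $\infty\notin C$. Moreover there is $N_0$ such that, whenever $\Gamma g\in\Omega$, at most $N_0$ of the circles $g^{-1}\gamma C$, $\gamma\in\Gamma$, meet $\cO$ and have diameter at least $1$.
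\end{lemma}
\begin{proof}
The group $\Lambda=\Gamma\cap g_0PGL_2(E)g_0^{-1}$ is cocompact in a compactly generated group, so it is finitely generated. Its limit set on the boundary of the Bruhat--Tits tree of $G$ equals that of $g_0PGL_2(E)g_0^{-1}$, which is $C$. Since $\Gamma$ is countable, so is the set of closed circles.

The elements $g$ with $g0,g\infty\in C$ form the product of $g_0PGL_2(E)$ with the diagonal group. As $K^\times/E^\times$ is compact, this product equals $\Lambda\mathcal C$ for a compact set $\mathcal C$. Hence $X_C$ is compact, and it is clearly $a$-invariant. If $\infty\in C$, then $\Gamma u(s)\in X_C$ for finite $s\in C$. This is impossible, because $\Gamma u(s)a^{-n}$ diverges as $n\to\infty$.

For the last assertion we may take $g$ in a fixed compact set. If $g^{-1}\gamma C$ is as stated, it contains $\kappa0$ and $\kappa\infty$ for some $\kappa\in G_0$. Then $g\kappa\in\gamma\Lambda\mathcal C$. So $\gamma\Lambda$ meets a fixed finite subset of $\Gamma$, while $\Lambda C=C$.
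\end{proof}

Let $\lambda$ be as in Theorem \ref{thm:rigid} and write $\sigma=\sigma_z^+$. Let $W(\omega)\subset K$ be the closed group of translations preserving $\sigma(\omega)$. A translation preserving $\sigma(\omega)$ up to a scalar lies in $W(\omega)$, since its order divides $p$. We have $W(T\omega)=PW(\omega)$.

By the shift property, $W$ is constant along $u(K)$-orbits on a conull set. Conditioning on $W$ therefore does not change the leaf-wise measures along $u(K)$, and $\lambda_{(z,W)}$ is $u(W)$-invariant.

We consider two factors $\Phi$, each with a random move $(z,x)\mapsto(\tilde z,xu(r))$, where $|r|\le1$.
\begin{enumerate}
\item[(i)] $\Phi=z$. Choose $\tilde z$ according to $\mu_z$ and put $r=\alpha(\tilde z)-\alpha(z)$.
\item[(ii)] $\Phi=(z,W)$. Put $\tilde z=z$ and choose $r$ according to Haar measure on $W\cap\cO$.
\end{enumerate}
In each case the law of $(\tilde z,r)$ depends only on $\Phi(\omega)$. The move preserves $\lambda$, and almost surely preserves the value of $\sigma$. In case (i) this holds because adaptedness gives $\lambda_{\tilde z}=\lambda_zu(r)$. In case (ii) it follows from $u(W)$-invariance and the shift property. Let $\rho(\omega)$ be the law of $r$.

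Let $(\omega_0,\omega_1,\omega_2)$ be distributed according to a weak$^*$ limit, as $n\to\infty$ along a subsequence, of the laws of $(\omega,T^n\omega,T^{2n}\omega)$. Each $\omega_i$ has law $\lambda$.

\begin{lemma}\label{lem:shear}
In both cases, almost surely,
\[
\beta r^2\in W(\omega_2)\qquad\text{for all }\beta\in\supp\sigma^-_\Phi(\omega_0)\text{ and }r\in\supp\rho(\omega_1).
\]
\end{lemma}
\begin{proof}
Fix $j$. Given $\omega=(z,x)$, choose $\beta$ according to the normalized restriction of $\sigma_\Phi^-(\omega)$ to $P^j\cO$. Then $\omega'=(z,x\bar u(\beta))$ has law $\lambda$, and $\Phi(\omega')=\Phi(\omega)$.

Apply the same random move to $T^n\omega$ and $T^n\omega'$, and then apply $T^n$ again. The resulting points $\eta,\eta'$ have law $\lambda$ and the same $Z$-coordinate. They satisfy
\[
\sigma(\eta)=\sigma(T^{2n}\omega),\qquad \sigma(\eta')=\sigma(T^{2n}\omega').
\]
With $b=P^{-n}\beta$, their $Y$-coordinates differ by
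\[
a^{-n}u(-r)\bar u(b)u(r)a^n=\begin{pmatrix}1+br&P^{-n}b\\-\beta r^2&1-br\end{pmatrix}=u(-\beta r^2)+o(1).
\]
The distance between $T^{2n}\omega$ and $T^{2n}\omega'$ tends to zero.

Pass to a limit of the joint law of all these variables, using the last paragraph of Section \ref{sec:prelim}. In the limit, $\sigma(\eta)=\sigma(\omega_2)=\sigma(\eta')$, and $\eta'$ is the translate of $\eta$ by $u(-\beta r^2)$. Both points have law $\lambda$, so the shift property applies to them. It gives $\beta r^2\in W(\omega_2)$ almost surely.

Given $(\omega_0,\omega_1,\omega_2)$, the law of $(\beta,r)$ is the product of the normalized restriction of $\sigma_\Phi^-(\omega_0)$ with $\rho(\omega_1)$. Since $W(\omega_2)$ is closed, the relation holds on the product of the supports. Finally let $j\to\infty$.
\end{proof}

For a line $W=cE$ we write $W^{-1}=c^{-1}E$. Such lines form the compact group $K^\times/E^\times$.

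\begin{lemma}\label{lem:field}
There is an infinite closed subfield $E$ such that, almost surely, $W$ is a line $cE$, the measure $\sigma$ is Haar measure on $W$, and $\sigma^-_{(z,W)}$ is Haar measure on $W^{-1}$.
\end{lemma}
\begin{proof}
For a random closed subgroup $V$ with $V(T\omega)=P^{\pm1}V(\omega)$, put
\begin{gather*}
D_V(k)=\log[V\cap t^{-k}\cO:V\cap t^{-k-1}\cO],\\
\theta(V)=\int\log[V\cap\cO:V\cap P^{-1}\cO]\,\mathrm d\lambda .
\end{gather*}
The map $T$ shifts the sequence $D_V$ by $d$ places. By ergodicity, $D_V$ almost surely has mean $\theta(V)/d$ over $k>0$.

\emph{Step 1: $\theta(W)>0$.} Use case (i). Since $h_\lambda(z)>0$, Lemma \ref{lem:ent} shows that $\supp\sigma_z^-\ne\{0\}$ with positive probability. The measure $\rho$ has no atoms. By Lemma \ref{lem:shear}, $W\ne0$ with positive probability, so $\theta(W)>0$.

\emph{Step 2: an equality of groups.} From now on use case (ii). Let $V$ be the closed group generated by $\supp\sigma_\Phi^-$. Since $\sigma$ is $W$-invariant, Lemma \ref{lem:ent} gives
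\begin{equation}\label{eq:theta}
\theta(W)\le h_\lambda(\Phi)\le\theta(V).
\end{equation}
Write $V_0=V(\omega_0)$ and $W_i=W(\omega_i)$. For non-zero $r\in W_1\cap\cO$, Lemma \ref{lem:shear} gives $r^2V_0\subset W_2$. Hence
\begin{equation}\label{eq:D}
D_{V_0}(k)\le D_{W_2}(k+2v(r))\qquad\text{for all }k.
\end{equation}
Taking means shows that equality holds throughout (\ref{eq:theta}). It also shows that (\ref{eq:D}) is an equality outside a set of $k>0$ of density zero.

By Step 1 we can use two values of $r$ with different valuations. So for some integer $e>0$, both $D_{V_0}$ and $D_{W_2}$ agree with their translates by $e$ outside a set of density zero. For each fixed $e$, the ergodic theorem shows that this can happen with positive probability only if the sequences are almost surely $e$-periodic. Thus both sequences are periodic, and (\ref{eq:D}) is an equality for every $k$. An inclusion of closed subgroups of $K$ with the same sequence $D$ is an equality, by successive approximation. Therefore
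\begin{equation}\label{eq:VW}
r^2V_0=W_2\qquad\text{for all non-zero }r\in W_1\cap\cO.
\end{equation}

\emph{Step 3: the field.} The closed ring $E=\{s:sW\subset W\}$ is $T$-invariant, hence almost surely constant. By (\ref{eq:VW}) it contains $(r/r')^2$ for all non-zero $r,r'\in W_1\cap\cO$. In particular it contains some $s$ with $0<|s|<1$, together with $s^{-1}$. So $E$ contains $\mathbb F_p((s))$, over which $K$ is finite, and $E$ is a field.

Thus $W$ is an $E$-vector space, and after scaling we have $(r/r')^2\in E$ for all $r,r'\in W$ with $r'\neq0$. If $p$ is odd, apply this to $r$ and to $r+r'$ to get $2r/r'\in E$. If $p=2$, then $W\subset r'E^{1/2}$, and $[E^{1/2}:E]=2$. The equality $W=r'E^{1/2}$ would contradict the definition of $E$. In either case $W$ is a line.

In $K^\times/E^\times$ we have $W(T^{2n}\omega)W(T^n\omega)^{-2}=W(\omega)^{-1}$, and this relation passes to the limit. So (\ref{eq:VW}) gives $V=W^{-1}$ almost surely.

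\emph{Step 4: the leaf-wise measures.} The equality $h_\lambda(\Phi)=\theta(V)$ says that $\sigma_\Phi^-$ gives equal masses to the cosets of $V\cap P^{-1}\cO$ in $V\cap\cO$. By $T$-invariance and the shift property, the same holds at every scale and around almost every centre. Hence $\sigma^-_\Phi$ is Haar measure on $V$.

Similarly, $h_\lambda(\Phi)=\theta(W)$ gives $\supp\sigma\cap P^j\cO\subset W+P^{j-1}\cO$ for all $j$. Since $\supp\sigma$ is $W$-invariant, iteration gives $\supp\sigma=W$.
\end{proof}

Let $G'=PGL_2(E)$ and let $H$ be the image of $SL_2(E)$ in $G'$. It is a closed normal subgroup, and $G'/H\cong E^\times/(E^\times)^2$ is compact.

\begin{lemma}\label{lem:orbits}
Let $\xi$ be a compactly supported $H$-invariant probability measure on $Y$. Suppose there is a conull set $X_0$ such that $x,xu(s)\in X_0$ implies $s\in E$. Then $\xi$ is carried by countably many compact $G'$-orbits.
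\end{lemma}
\begin{proof}
Let $X_1\subset X_0$ be compact with $\xi(X_1)>1-\epsilon$. Let $X_2$ be the set of $x$ such that, for every $j\ge0$, we have $xu(w)\in X_1$ for at least $9/10$ of the $w\in E\cap P^j\cO$. Put $H_1=H\cap G_1$. Let $X_3$ be the set of $x$ with $xf\in X_2$ for at least $9/10$ of the $f\in H_1$. The maximal inequality for reverse martingales and Markov's inequality give $\xi(X_3)\ge1-100\epsilon$.

We claim that $x,xg\in X_3$ implies $g\in G'$ when $g$ is close enough to the identity. Otherwise there is a sequence of such pairs with $g\notin G'$ and with $g$ represented by matrices tending to $I$.

Write $K=E\oplus\mathfrak m$ as $E$-vector spaces. Let $g'\in GL_2(E)$ be the $E$-component of $g$. Then $g=g'(I+M)$, where $M$ has entries in $\mathfrak m$, is not scalar, and tends to $0$. Write $g'=f_0\Delta$ with $\Delta=\mathrm{diag}(\det g',1)\to I$ and $f_0\in H_1$. For $f\in H_1$,
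\[
xgf=x\,(f_0\Delta f\Delta^{-1})\,\Delta(I+M'),\qquad M'=f^{-1}Mf .
\]
The map $f\mapsto f_0\Delta f\Delta^{-1}$ preserves Haar measure on $H_1$. Also $M'_{12}\ne0$ for almost every $f$, because $M$ has at most two eigenlines. We thus obtain points $\hat x$ and $\hat x'=\hat x\Delta(I+M')$ in $X_2$. Here $M'\to0$, its entries lie in $\mathfrak m$, and $M'_{12}\neq0$.

Put $Q=Q_{M'}$, and let $j$ be largest with $\|Q(P^j\,\cdot)\|\le1$. Then $j\to\infty$ and $\|Q(P^j\,\cdot)\|>\tau^{-2}$. By Lemma \ref{lem:two}, there is a constant $c_1>0$ such that $c_1\le|Q(w)|\le1$ for at least $9/10$ of the $w\in E\cap P^j\cO$. For these $w$, formula (\ref{eq:conj}) gives
\[
\hat x'u(w)=\hat xu(w/\det g')\,\big(u(Q(w))+o(1)\big),\qquad Q(w)\in\mathfrak m .
\]
Division by the unit $\det g'$ preserves Haar measure on $E\cap P^j\cO$. So we can choose such a $w$ with both $\hat x'u(w)$ and $\hat xu(w/\det g')$ in $X_1$. In the limit we get two points of $X_1$ differing by $u(s)$ with $0\ne s\in\mathfrak m$. This contradicts the hypothesis and proves the claim.

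Hence $X_3$ is covered by finitely many $G'$-orbits. Letting $\epsilon\to0$, we see that countably many orbits of positive measure carry $\xi$. Each is relatively compact, since it meets the $H$-invariant set $\supp\xi$ and $G'/H$ is compact. Averaging over $G'/H$ gives it a finite $G'$-invariant measure. A small compact open subgroup of $G'$ acts freely on it, with orbits of equal positive measure. There are only finitely many of these, so the $G'$-orbit is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix a typical value of $(z,W)$. Write $W=cE$ and $\Delta=\mathrm{diag}(c,1)$. By Lemma \ref{lem:field}, the measure $\xi=\lambda_{(z,W)}\Delta^{-1}$ is invariant under $u(E)$ and $\bar u(E)$, which generate $H$. Its leaf-wise measures along $u(K)$ are supported on $E$, so the shift property provides the set $X_0$ of Lemma \ref{lem:orbits}. That lemma gives (a), since $\Delta$ fixes $0$ and $\infty$.

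For (b), take a typical point $(z,\Gamma g)$ and apply move (i). Almost surely $\Gamma gu(r)$ also satisfies (a). So $r$ and $\infty$ lie in $g^{-1}C$ for some closed $E$-circle $C$. By Lemma \ref{lem:circles}, the law of $\alpha$ under $\mu_z$ is carried by countably many affine $E$-lines.

Let $\psi(z)$ be the largest mass of such a line. It exists because the law has no atoms and distinct lines share at most one point. By the martingale theorem, the conditional probability given $z_{\le n}$ of the line containing $\alpha(z)$ tends to $1$. Hence $\psi(S^nz)\to1$ almost surely. By stationarity, $\psi=1$ almost surely.
\end{proof}

\section{Non-accumulation on closed circles}\label{sec:avoid}

We return to the measure $\nu_A$ of Section \ref{sec:entropy}.

\begin{theorem}\label{thm:avoid}
Let $E$ satisfy conclusion (b) of Theorem \ref{thm:rigid}, and let $C$ be a closed $E$-circle. Then $\nu_A(Z\times X_C)=0$.
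\end{theorem}

The reason is that $\alpha$ varies on a line, whereas no circle in $\Gamma C$ passes through $\infty$.

\begin{lemma}\label{lem:line}
Let $C'\subset K$ be an $E$-circle of diameter at most $R$, let $\mathcal L$ be an affine $E$-line, and let $0<\delta\le R$. Then $\{s\in\mathcal L:\dist(s,C')\le\delta\}$ is covered by two balls of radius $\varrho=(R\delta)^{1/2}$.
\end{lemma}
\begin{proof}
Suppose the set contains $s_1,s_2,s_3$ at mutual distances greater than $\varrho$. Choose $c_i\in C'$ with $|c_i-s_i|\le\delta$. The cross-ratio with respect to $c_1,c_2,c_3$ maps $C'$ onto $\mathbb P^1(E)$. So some $c\in C'$ satisfies
\[
\frac{c_3-c_1}{c_2-c_1}\cdot\frac{c_2-c}{c_3-c}=\frac{s_3-s_1}{s_2-s_1}.
\]
Each quotient $(c_i-c_j)/(s_i-s_j)$ differs from $1$ by less than $\delta/\varrho\le1$. Hence so does $(c_2-c)/(c_3-c)$. It follows that
\[
|s_2-s_3|=|c_2-c_3|<R\delta/\varrho=\varrho,
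\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Let $J$ be large and $n\ge J$. Suppose $z\in A$ and $x_n(z)\in X_CG_{dJ}$. Then for some $C'\in\Gamma C$, the circle $P^n(C'-\alpha(z))$ contains a point of absolute value at most $\tau^{-J}$ and a point of absolute value at least $\tau^J$. Recall that $C'\subset K$ by Lemma \ref{lem:circles}. Thus
\[
\dist(\alpha(z),C')\le\tau^{-n},\qquad \diam C'\ge\tau^{J-n}.
\]
Let $k\ge0$ be least with $\diam C'\ge\tau^{-k}$, and put $j=n-k\ge J$. The circle
\[
C''=\big(u(\alpha_k(z))a^k\big)^{-1}C'=P^k(C'-\alpha_k(z))
\]
has diameter at least $1$ and passes within $\tau^{-j}$ of $\alpha(S^kz)$.

Since $y_k(z)\in\Omega$, Lemma \ref{lem:circles} shows that $C''$ belongs to a list of at most $N_0$ circles determined by $z_1,\dots,z_k$. If $k>0$, then $\diam C''<\tau$. If $k=0$, the list is a fixed finite set. So $\diam C''\le R$ for a constant $R$.

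By (b), the point $\alpha(S^kz)$ almost surely lies on a line determined by $z_{\le k}$. For large $J$, Lemma \ref{lem:line} now shows that the word
\[
w_j=z_{n-j+1}\dots z_{n-j+\lfloor j/3\rfloor}
\]
belongs to a list of at most $2N_0$ words determined by $z_{\le n-j}$.

Let $\epsilon_J$ be the probability that $\mu(w_j\mid z_{\le n-j})>e^{-hj/4}$ for some $j\ge J$. By stationarity it does not depend on $n$. The quantity $-\log\mu(w_j\mid z_{\le n-j})$ is a difference of two backward ergodic sums of the information function, so it is almost surely asymptotic to $hj/3$. Hence $\epsilon_J\to0$. Summing over the possible values of $j$, we obtain
\[
\mu\{z\in A:x_n(z)\in X_CG_{dJ}\}\le\epsilon_J+2N_0\sum_{j\ge J}e^{-hj/4}
\]
for all $n\ge J$. The set $X_CG_{dJ}$ is an open neighbourhood of $X_C$, so the right side also bounds $\nu_A(Z\times X_C)$. Let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BA}]
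If the theorem fails, the measure $\nu_A$ is non-zero. By Theorems \ref{thm:entropy} and \ref{thm:rigid}, it is carried by the sets $Z\times X_C$, where $C$ runs over the closed circles whose field satisfies (b). These are countably many by Lemma \ref{lem:circles}, and each is null by Theorem \ref{thm:avoid}. This is a contradiction.
\end{proof}

\section{Applications to Diophantine approximation}

For $c>0$ put
\[
\mathcal E_c=\{\alpha\in\mathbb T:|N|\,|\langle NP^j\alpha\rangle|\ge c\text{ for all }N\ne0\text{ and }j\ge0\}.
\]
This set is compact, is invariant under multiplication by $P$, and consists of badly approximable series. If its topological entropy were positive, the variational principle would give an ergodic measure of positive entropy on it, contrary to Theorem \ref{thm:BA}. So only $e^{o(n)}$ digit words of length $n$ occur in $\mathcal E_c$, and $\mathcal E_c$ has box dimension zero.

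\begin{proof}[Proof of Theorem \ref{thm:LC}]
Suppose the infimum in (\ref{eq:LC}) is at least $c>0$. Since $|NP^j|\,|NP^j|_P\le|N|$, we have $\langle\alpha\rangle\in\mathcal E_c$. The exceptional set is therefore covered by the sets $M+\mathcal E_{1/k}$, with $M\in F[t]$ and $k\ge1$.
\end{proof}

For $P=t$ the result has a combinatorial form, which concerns the number walls studied in \cite{ANL,R}.

\begin{corollary}
Fix $R\ge0$. Consider the words of length $n$ over $F$ in which every subword of odd length defines a square Hankel matrix of corank at most $R$. Their number is $e^{o(n)}$.
\end{corollary}
\begin{proof}
This set of words is closed under taking subwords. Its exponential growth rate is therefore the entropy of the subshift of infinite sequences with the same property.

Let $z$ be such a sequence and put $\alpha=\sum_{i\ge1}z_it^{-i}$. Suppose $|N||\langle N\alpha\rangle|<q^{-2R-1}$, and put $k=\deg N+R+1$. The coefficient vectors of $N,tN,\dots,t^RN$ then lie in the kernel of $(z_{i+j})_{1\le i\le k,\,0\le j<k}$, which is impossible. The same argument applies to all shifts of $z$. So the subshift is contained in $\mathcal E_c$ with $c=q^{-2R-1}$, and has entropy zero.
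\end{proof}

The proof is ineffective and gives no rate for the term $o(n)$.

\end{document}
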